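\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{Finite counterexamples to Borsuk's conjecture with arbitrarily large
girth in dimensions below 64}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Abstract and introduction}

\emph{Borsuk's conjecture}, going back to \cite{Bor} (1933), claims that $d+1$
parts of smaller diameter suffice to cover any bounded subset of $\R^d$ with at
least two points. For a finite set, the number of parts needed is the chromatic
number of the \emph{diameter graph}, which joins all pairs of points at maximal
distance.

Kahn and Kalai \cite{KK} (1993) refuted the conjecture. Starting from
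Bondarenko's set \cite{Bon}, Jenrich \cite{Jen} (2013, see also \cite{JB}) found
a two-distance set in $\R^{64}$ that needs at least 71 parts; he also reports a
computer bound of 72. Grinsztajn \cite{Gri} (2026, see also \cite{Ji}) found a
finite set in $\R^{63}$ that needs 65 parts. Among infinite sets, there is a
counterexample in dimension 9 \cite{OAI} (2026), and Glazyrin \cite{Gla} (2026)
showed that projective spaces give sets needing 52, 65, 129 and 130 parts in
dimensions 44, 48, 63 and 64. He points out that his proof does not apply to
finite sets.

The diameter graphs of the finite examples in dimensions 63 and 64 are dense.
Prosanov \cite{Pro} (2019) constructed counterexamples whose diameter graphs have
large girth, but the dimension there depends on the girth.

This article raises the number of parts for finite sets in dimension 64 to 129.
It also shows that the girth can be made arbitrarily large while the dimension
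and the degree bound stay fixed.

\medskip
\textbf{Theorem.} \emph{There is a constant $\Delta$ such that for every $g$ and}
$$(d,b)\in\{(44,46),\ (48,64),\ (63,128)\}$$
\emph{there is a finite set in $\R^d$ that needs at least $b$ parts of smaller
diameter, and whose diameter graph has maximum degree at most $\Delta$ and no
cycle of length at most $g$. Moreover, there is a finite set in $\R^{64}$ that
needs at least 129 parts of smaller diameter.}
\medskip

So any $g$ points of one of the first three sets are covered by just two parts of
smaller diameter than the whole set. The theorem follows from statement (1)
below, which is best possible: for finite sets of lines, large girth and bounded
degree cost nothing in the number of parts.

The numerical input is the cap theorem quoted in Section 2. Its use for Borsuk's
problem is due to Kalai \cite{Kal} and Glazyrin \cite{Gla}. For other work that
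passes from measurable to arbitrary colourings see Davies \cite{Dav}. The proof
combines the circle method with an energy increment argument, the algorithm of
Kleitman and Winston \cite{KW}, and the deletion method of Erd\H{o}s \cite{Erd}.

The sets obtained here are not explicit, and the two-distance property is given
up. Neither the dimension 64 for two-distance sets nor the dimension 9 for
arbitrary sets is lowered.

\section{Euclidean representations of sets of lines}

Two cases are treated together:
$$\F=\R,\ \beta=1,\ O=\Z,\ n\ge8;\qquad\qquad \F=\C,\ \beta=2,\ O=\Z[i],\ n\ge7.$$
We write $m=\beta n$ and $\ip xy=\sum\overline{x_j}y_j$. The letter $C$ stands
for positive constants depending only on $n$.

Let $\mathcal P$ be the set of lines through the origin of $\F^n$, with its
invariant probability measure. Represent the line spanned by a unit vector $x$
by the matrix $xx^*$. These matrices lie on a sphere of radius less than 1 in the
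affine space of Hermitian matrices of trace 1, whose dimension is
$$d=n-1+\beta n(n-1)/2.$$
In the Frobenius norm, $\|xx^*-yy^*\|^2=2-2|\ip xy|^2$.

Call a set of lines, or of vectors, \emph{independent} if it contains no
orthogonal pair. If a finite $S\subset\mathcal P$ is not independent, its diameter
graph is its orthogonality graph, and its subsets of smaller diameter are exactly
its independent subsets.

The \emph{cap theorem} says that, for $n\ge3$, the largest measure $\alpha$ of a
measurable independent subset of $\mathcal P$ is the measure of the cap
$\{x:|\ip xz|^2>1/2\}$, where $x,z$ are unit vectors and $z$ is fixed. The real
case is \cite[Corollary 4.2]{IGPBF} and the complex case is
\cite[Corollary 12]{Now}; both are quoted here as stated in
\cite[Theorem 2]{Gla}. For $\F=\C$ it gives $\alpha=2^{1-n}$. For $\F=\R$ and
$n=9$ it gives
$$\alpha=\frac{35}{16}\int_{1/\sqrt2}^1(1-t^2)^3\,dt=1-\frac{177}{128\sqrt2}<\frac1{45},$$
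where the inequality amounts to $7965^2>2\cdot5632^2$.

Let $\gamma_k$ be the supremum of the measures of unions of $k$ measurable
independent subsets of $\mathcal P$. Clearly $\gamma_k\le k\alpha$. We will prove:

\medskip
(1) \emph{For all $k\ge1$ and $\varepsilon>0$ there is $\Delta$ with the following
property. For every $g$ there is a non-empty finite $S\subset\mathcal P$ whose
orthogonality graph has maximum degree at most $\Delta$ and no cycle of length at
most $g$, and in which any $k$ independent subsets together contain at most
$(\gamma_k+\varepsilon)|S|$ lines.}

\section{A construction of dense orthogonality graphs}

Let $\widehat\Z$ and $\widehat O$ be the inverse limits of the rings $\Z/M\Z$ and
$O/MO$. They are compact and torsion-free, and they carry Haar probability
measures. Conjugation and the form $\ip\cdot\cdot$ extend to $\widehat O^n$. There
$|\xi|^2$ means $\ip\xi\xi\in\widehat\Z$.

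Every $M-1$ is a sum of four squares. By compactness, $-1$ is a sum of four
squares in $\widehat\Z$. The matrix of multiplication by the corresponding
quaternion has pairwise orthogonal columns $b_1,\dots,b_4$ with $|b_j|^2=-1$.
Place these columns in the last four coordinates of $\widehat\Z^n$.

Put $h=3$ in the real and $h=2$ in the complex case, so that $h+5\le n$. With the
standard basis vectors $e_j$, define for $j\le h$
$$c_j=e_j+b_j,\qquad d_j=e_j+e_{h+1}-(c_1+\dots+c_j).$$
Then $\ip{c_j}{c_l}=\ip{d_j}{d_l}=0$, and $\ip{c_j}{d_l}$ is 1 for $j=l$ and 0
otherwise. Hence
$$\widehat O^n=\widehat Oc_1\oplus\widehat Od_1\oplus U,\qquad U=\{c_1,d_1\}^\perp.$$
For an integer $Q\ge2$ let $W$ be the set of all vectors
$$x=\lambda c_1+sd_1+2\xi\quad\mbox{with}\quad \xi\in U,\quad
\lambda\equiv1,\quad \re s\equiv-2|\xi|^2\pmod Q.$$
This is a non-empty union of residue classes modulo $2Q$, and it does not contain
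0. Finally, put
$$V=\{x\in O^n\cap W:|x|\le H\},\qquad D=H^{m-2\beta}.$$
Asymptotic notation refers to $H\to\infty$ with all other parameters fixed. In
particular, $|V|/H^m$ tends to a positive constant.

The orthogonality graph on $V$ has these two properties.

\medskip
(2) \emph{For every $Q$, the set $V$ contains at most $CD|V|$ ordered orthogonal
pairs. For each $j\ge3$ it contains $o(D^{j-1}|V|)$ cycles of length $j$.}

\medskip
(3) \emph{For all $k$ and $\varepsilon>0$ there are $Q$ and $\delta>0$ such that
the following holds for large $H$. If each of $X_1,\dots,X_k\subseteq V$ contains
fewer than $\delta D|V|$ ordered orthogonal pairs, then}
$$|X_1\cup\dots\cup X_k|<(\gamma_k+3\varepsilon)|V|.$$

The proofs occupy Sections 7 to 10. We first draw the conclusions.

\section{A sparse induced subgraph}

Here we derive (1). Let $0<\varepsilon<1/4$ and take $Q,\delta$ from (3).

Fix an order of $V$. Given an independent $I\subseteq V$, start with
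$T=\emptyset$ and $Y=V$. While $Y$ contains at least $\delta D|V|$ ordered
orthogonal pairs, let $x$ be the first vertex of maximum degree in the graph
induced on $Y$. That degree is at least $\delta D$. If $x\notin I$, delete $x$
from $Y$. If $x\in I$, add $x$ to $T$ and delete $x$ and its neighbours from $Y$.
At the end
$$T\subseteq I\subseteq T\cup Y,\qquad |T|\le|V|/(\delta D).$$
The final $Y=Y(T)$ depends only on $T$, because the input $T$ produces the same
run as the input $I$.

Form $S_0\subseteq V$ by taking each vertex independently with probability
$p=L/D$. The constant $L$ is chosen below. Put $v=p|V|$ and $\tau=k/(\delta L)$,
and note that $v\to\infty$.

Any $k$ independent subsets of $S_0$ give sets $T_1,\dots,T_k$ whose union $T$
lies in $S_0$ and has at most $\tau v$ elements. The $k$ independent sets are
contained in $T\cup Z$, where
$$Z=(Y(T_1)\cup\dots\cup Y(T_k))\setminus T.$$
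By (3), $|Z|<(\gamma_k+3\varepsilon)|V|$. For a fixed tuple $(T_1,\dots,T_k)$,
Chernoff's inequality shows that the event
$$T\subseteq S_0\quad\mbox{and}\quad|Z\cap S_0|>(\gamma_k+4\varepsilon)v$$
has probability at most $p^{|T|}\exp(-\varepsilon^2v/3)$. Each $T$ comes from at
most $2^{k|T|}$ tuples, and for $\tau\le1$
$$\sum_{t\le\tau v}\binom{|V|}{t}2^{kt}p^t\le\sum_{t\le\tau v}\frac{(2^kv)^t}{t!}
\le\left(\frac{3\cdot2^k}{\tau}\right)^{\tau v}.$$
Choose $L$ so large that $\tau\le\varepsilon$ and
$\tau\log(3\cdot2^k/\tau)\le\varepsilon^2/6$. Then, with probability $1-o(1)$, any
$k$ independent subsets of $S_0$ together have at most
$(\gamma_k+5\varepsilon)v$ elements. Also $|S_0|=(1+o(1))v$ with probability
$1-o(1)$.

By (2), the expected number of cycles of length at most $g$ in $S_0$ is $o(v)$. A
line contains at most $CH^\beta$ vectors of $V$, and $pH^\beta\to0$. So the
expected number of pairs of distinct proportional vectors in $S_0$ is $o(v)$ as
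well. The expected sum of the degrees in $S_0$ is at most $CLv$. Put
$\Delta=2CL/\varepsilon$, which does not depend on $g$. With probability at least
$1/2$, at most $\varepsilon v$ vertices have degree above $\Delta$.

Delete these vertices, one vertex of each short cycle, and one vector of each
proportional pair. For large $H$, with positive probability, at least
$(1-2\varepsilon)v$ vectors remain and the above bound on independent subsets
holds. The remaining vectors span distinct lines, and $k$ independent subsets
cover a fraction of at most
$$(\gamma_k+5\varepsilon)/(1-2\varepsilon)$$
of them. As $\varepsilon$ was arbitrary, (1) follows.

\section{The counterexamples}

We apply (1) with these parameters:
$$\begin{array}{c|c|c|c|c}
\F&n&d&\alpha&k\\ \hline
\R&9&44&<1/45&45\\
\C&7&48&1/64&63\\
\C&8&63&1/128&127
\end{array}$$
In each row $\gamma_k\le k\alpha<1$, so we can choose $\varepsilon<1-\gamma_k$. The
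resulting set $S$ is not a union of $k$ independent sets. Its Euclidean
representation therefore has diameter $\sqrt2$ and needs at least $k+1$ parts of
smaller diameter. Its diameter graph is the orthogonality graph described in (1).

The 63-dimensional set lies on a sphere of radius less than 1. On the line in
$\R^{64}$ through the centre of that sphere and perpendicular to $\R^{63}$, there
is a point at distance $\sqrt2$ from the whole sphere. When this point is added,
it needs a part of its own, so 129 parts are necessary. This proves the theorem.

\section{The limit of the method in dimension 35}

The constant $\gamma_k$ in (1) cannot be lowered, even without conditions on
girth and degree. Indeed, take any finite $S\subset\mathcal P$ and intersect it
with a randomly rotated union of $k$ measurable independent sets. Averaging shows
that some $k$ independent subsets cover at least $\gamma_k|S|$ lines of $S$.

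In particular, if any finite subset of $\mathcal P$ is not a union of $k$
independent sets, then $\gamma_k<1$. By (1) there are then such subsets of bounded
degree and arbitrarily large girth.

The next smaller real case is $n=8$, $d=35$. Here $\alpha=1/2-22/(15\pi)$, so
$30<1/\alpha<31$, and we get only 31 parts. A finite counterexample of diameter
$\sqrt2$ made of lines in $\R^8$ exists iff $\gamma_{36}<1$. I could not decide
whether this inequality holds.

\section{Foundations: measurable sets}

Write $e(t)=\exp(2\pi i\re t)$ and $\varphi(t)=\exp(-\pi|t|^2)$. For $\eta>0$ and
$t\in\F$ put
$$\varphi_\eta(t)=\eta^{-\beta}\varphi(t/\eta)=\int_\F\varphi(\eta\theta)e(\theta t)\,d\theta.$$
Let $K$ be the unit ball of $\F^n$ with normalized Lebesgue measure. For real
$f,f'\in L^2(K)$ and $\eta\ge0$ define
$$I_\theta(f,f')=\iint f(y)f'(y')e(\theta\ip y{y'})\,dy\,dy',\qquad
B_\eta=\int_\F\varphi(\eta\theta)I_\theta\,d\theta.$$
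The Cauchy--Schwarz inequality and Plancherel's theorem give
$$|I_\theta(f,f')|\le C\min(1,|\theta|^{-m/2})\|f\|\|f'\|.$$
This bound is integrable over $\F$. So the forms $B_\eta$ have norms bounded by a
constant $C_1$, and $B_\eta\to B_0$ as $\eta\to0$. For $\eta>0$ the form $B_\eta$
has the non-negative kernel $\varphi_\eta(\ip y{y'})$.

\medskip
(4) \emph{For all $k$ and $\varepsilon>0$ there are $\delta_0,\eta_0>0$ with the
following property. If $f_1,\dots,f_k\ge0$ are measurable functions on $K$ whose
sum is at most 1 and has mean at least $\gamma_k+\varepsilon$, then
$\sum_lB_\eta(f_l,f_l)\ge\delta_0$ for $0<\eta\le\eta_0$.}
\medskip

The proof uses weak compactness and density points, much as in \cite{DP}. If (4)
fails, there is a sequence of such tuples along which both $\eta$ and the sum
tend to 0. Pass to a weak limit $(f_1,\dots,f_k)$, which satisfies the same
hypotheses. Each $I_\theta$ has a continuous kernel, so its values converge along
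the sequence. Dominated convergence gives $B_0(f_l,f_l)=0$ for all $l$.

For a line $\ell$ put $\tilde f(\ell)=\int_{\ell\cap K}f(y)|y|^{m-2\beta}\,dy$. Let
$G$ be the orthogonal or unitary group of $\F^n$, and let $\ell_1,\ell_2$ be any
two orthogonal lines. Then, with a constant $c>0$,
$$B_0(f,f)=c\int_G\tilde f(\sigma\ell_1)\tilde f(\sigma\ell_2)\,d\sigma.$$
To see this, let $f$ be continuous and vanish near 0 and near the boundary of $K$.
Letting $\eta\to0$ shows that $B_0(f,f)$ is a constant multiple of
$\int f(y)|y|^{-\beta}\int_{y^\perp}f(y')\,dy'\,dy$, and polar coordinates give the
formula. Both sides are continuous on $L^2(K)$, so it holds for all $f$.

Let $A_l=\{\ell:\tilde f_l(\ell)>0\}$. The union of these sets has measure at least
$\gamma_k+\varepsilon$. Keep in $A_l$ only those $\ell$ for which
$\{\sigma:\sigma\ell\in A_l\}$ has density 1 at the identity of $G$. By Lebesgue's
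density theorem on $G$, this removes a null set.

If two remaining lines $\ell_1,\ell_2\in A_l$ were orthogonal, the set of $\sigma$
with $\sigma\ell_1,\sigma\ell_2\in A_l$ would have positive measure, and so
$B_0(f_l,f_l)>0$. Hence all $A_l$ are independent. This contradicts the definition
of $\gamma_k$ and proves (4).

\section{Foundations: integer vectors}

We replace exact orthogonality by approximate orthogonality together with a
congruence. Define real symmetric matrices, indexed by the $x\in O^n$ with
$|x|\le H$, by
$$A_{xy}=\mathbf1[\ip xy=0],\qquad
A'_{xy}=M^\beta\,\mathbf1[\ip xy\in MO]\,\varphi_{\eta H^2}(\ip xy).$$
Norms of matrices are now operator norms.

\medskip
(5) \emph{We have $\|A\|\le CD$. For every $\rho>0$ there are $M_1$ and
$\eta_1>0$ such that $\|A-A'\|\le\rho D$ whenever $M_1\mid M$,
$0<\eta\le\eta_1$, and $H$ is large in terms of $M$ and $\eta$.}
\medskip

For $\theta\in\F/O$ let $E_\theta$ be the matrix with entries $e(\theta\ip xy)$.
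Orthogonality of characters gives
$$A=\int_{\F/O}E_\theta\,d\theta,\qquad A'=\int_{\F/O}w(\theta)E_\theta\,d\theta,\qquad
w(\theta)=\sum_{a\in M^{-1}O}\varphi(\eta H^2(\theta-a)).$$
Let $R=R(\theta)$ be the minimum of $\max(|q|,H^2|q\theta-a|)$ over $q,a\in O$ with
$q\ne0$. A minimizing pair is coprime. Dirichlet's pigeonhole argument gives
$1\le R\le CH$. We claim that
$$\|E_\theta\|\le CH^mR^{-m/2}.$$

The matrix $E_\theta$ is a submatrix of the $n$-th tensor power of the matrix $E$
with entries $e(\theta\overline zz')$, where $z,z'\in O$ and $|z|,|z'|\le H$.
Majorize the indicator of $|z'|\le H$ by $C\varphi(z'/H)$, apply Poisson summation
in $z'$, and bound the resulting Gram matrix by its row sums. This gives
$$\|E\|^2\le CH^\beta\sum_{|z|\le2H}\sum_{b\in O}\varphi(H(\theta z-b))
\le CH^\beta\sum_{u\in\Lambda}\exp(-\pi|u|^2),$$
where $\Lambda=\{(z/H,H(\theta z-b)):z,b\in O\}\subset\F^2$.

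Let $u_0\in\Lambda$ correspond to the minimizing pair $(q,a)$, so that
$R/H\le|u_0|\le C$. For $u\in\Lambda$ we have $\det(u_0,u)\in O$. The points with a
given determinant $j$ form a coset of $Ou_0$, at distance $|j|/|u_0|$ from
$\F u_0$. Therefore the last sum is at most
$$C|u_0|^{-\beta}\sum_{j\in O}\varphi(j/|u_0|)\le C(H/R)^\beta,$$
and the claim follows.

Multiplication by $q\ne0$ preserves the measure of $\F/O$. So the set where
$R(\theta)\le r$ has measure at most $Cr^{2\beta}H^{-2\beta}$. Since $m/2>2\beta$,
summing over dyadic ranges gives, for $r\ge1$,
$$\int_{R(\theta)\ge r}\|E_\theta\|\,d\theta\le CDr^{2\beta-m/2}.$$
The case $r=1$ gives $\|A\|\le CD$.

Now let $M$ be divisible by all non-zero $q\in O$ with $|q|<r$. Uniformly in
$\theta$,
$$w(\theta)=\varphi\big(\eta H^2\operatorname{dist}(\theta,M^{-1}O)\big)+o(1).$$
Thus $|1-w|\le1+o(1)$ everywhere, and $|1-w|\le\pi\eta^2r^2+o(1)$ where
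$R(\theta)<r$. Hence
$$\|A-A'\|\le CD\big(r^{2\beta-m/2}+\eta^2r^2+o(1)\big).$$
Choosing first $r$ large and then $\eta$ small proves (5).

\section{Foundations: a division of $W$ into cells}

The congruence in $A'$ could create large independent sets. The set $W$ is
designed to prevent that. In this section $\mathbb E$ denotes the average with
respect to normalized Haar measure on the indicated set.

\medskip
(6) \emph{For all $k$ and $\varepsilon>0$ there are $Q$ and $\delta_1>0$ with the
following property. Let $f_1,\dots,f_k\ge0$ be measurable functions on $W\times K$
whose sum is at most 1 and has mean at least $\gamma_k+2\varepsilon$. If $Q\mid M$
and $0<\eta\le\eta_0$, then}
$$\mathbb E_{x,x'\in W}\ M^\beta\,\mathbf1[\ip x{x'}\in M\widehat O]\,
\sum_lB_\eta(f_l(x,\cdot),f_l(x',\cdot))\ge\delta_1.$$

\emph{The cells.} Use the coordinates $\lambda,s,\xi$ of Section 3 and put
$z=\im s$. In the real case all imaginary parts are zero. For $x,x'\in W$,
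$$\ip x{x'}=\overline\lambda s'+\overline s\lambda'+4\ip\xi{\xi'}
\equiv-2|\xi-\xi'|^2+i\,(z'-z+4\im\ip\xi{\xi'})\pmod Q.$$
For $P^2\mid Q$, say that $x$ and $x'$ lie in the same \emph{$P$-cell} if
$$\xi\equiv\xi'\pmod P,\qquad z'-z+4\im\ip\xi{\xi'}\equiv0\pmod{P^2}.$$
This is an equivalence relation, because
$$\im\ip\xi{\xi'}+\im\ip{\xi'}{\xi''}-\im\ip\xi{\xi''}=\im\ip{\xi'-\xi}{\xi''-\xi}.$$
There are finitely many $P$-cells, all of the same measure, and the vectors of one
cell are congruent modulo $P$. If $P\mid P'$, the $P'$-cells refine the $P$-cells.

On a cell we can write $\xi=\xi_0+P\zeta$ with $\zeta$ uniformly distributed in
$U$, and $\lambda$ is independent of $(s,\xi)$. In the complex case $z$ is, given
$\zeta$, uniformly distributed in a residue class modulo $P^2$.

On a $P$-cell, with its normalized measure, consider the kernel
$$T_N(x,x')=N^\beta\,\mathbf1[\ip x{x'}\in4P^2N\widehat O]
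=(4P^2)^{-\beta}\sum_{\theta\in(4P^2N)^{-1}O/O}e(\theta\ip x{x'}).$$

\emph{Large moduli hardly matter.} Fix $\lambda$ and $\lambda'$. Then
$e(\theta\ip x{x'})$ is the product of $e(4P^2\theta\ip\zeta{\zeta'})$ and two
factors of modulus 1, one depending only on $x$ and one only on $x'$. Let $q$ be
the reduced denominator of $4P^2\theta$. The first factor is a perfect pairing of
$U/\overline qU$ with $U/qU$, two groups of order $|q|^{\beta(n-2)}$. So the kernel
has operator norm at most $|q|^{-\beta(n-2)/2}$. By Cauchy--Schwarz, this bound
persists when $\lambda$ and $\lambda'$ vary.

Each value of $4P^2\theta$ modulo $O$ comes from $(4P^2)^\beta$ values of $\theta$,
and at most $|q|^\beta$ such values have denominator $q$. Hence, for $N_0\mid N$,
$$\|T_N-T_{N_0}\|\le t(N_0):=\sum_{q\in O\setminus\{0\},\ q\nmid N_0}|q|^{-\beta(n-4)/2}.$$
The full series converges because $n\ge7$. So $t(N_0)$ can be made arbitrarily
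small by the choice of $N_0$, independently of $P$ and $Q$.

\emph{If $4P^2N_0\mid Q$, the mean of $T_{N_0}$ on a cell is at least $1/16$.} The
real part of $\ip x{x'}$ is divisible by $4P^2N_0$ iff $2N_0$ divides
$|\zeta-\zeta'|^2$. The vector $\zeta-\zeta'$ is uniformly distributed in $U$.
Splitting off its components along $c_j,d_j$ for $2\le j\le h$ gives
$$|\zeta-\zeta'|^2=2(a_1a_1'+a_2a_2')+|\omega|^2.$$
Here $a_1,a_1',a_2,a_2'\in\widehat\Z$ and the remaining component $\omega$ are
independent and uniformly distributed.

The parity of $|\omega|^2$ is additive in $\omega$, so it is even with probability
at least $1/2$. With probability at least $6/\pi^2>1/2$, the elements $a_1,a_2$
generate $\Z/N_0\Z$, and then $a_1a_1'+a_2a_2'$ is uniform modulo $N_0$. So the
condition on the real part has probability at least $1/(4N_0)$. In the complex
case, given $\zeta$ and $\zeta'$, the condition on the imaginary part has
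probability $1/(4N_0)$. The mean is therefore at least $4^{-\beta}$.

\emph{The choice of a scale.} Take $\delta_0$ from (4). Choose first $N_0$ and then
$J\ge1$ such that
$$C_1t(N_0)+2C_1N_0^\beta J^{-1/2}\le\varepsilon\delta_0/32.$$
Put $P_0=1$, $P_{j+1}=4P_j^2N_0$ and $Q=P_J^2$.

Regard $f=(f_1,\dots,f_k)$ as a map from $W$ to the unit ball of $L^2(K)^k$. Let $B$
be the sum of the forms $B_\eta$ on the $k$ components, and let $f^{(j)}$ be the
average of $f$ over $P_j$-cells. The differences $f^{(j+1)}-f^{(j)}$ are mutually
orthogonal. So for some $j<J$
$$\|f^{(j+1)}-f^{(j)}\|\le J^{-1/2}.$$
Put $P=P_j$ and $N=M/(4P^2)$, which is a multiple of $N_0$. Let $[T;f]$ be the
average of $T(x,x')B(f(x),f(x'))$ over all pairs $x,x'$ in a common $P$-cell.

The norm of a tensor product of operators is the product of their norms. The
kernel $T_{N_0}$ is bounded by $N_0^\beta$ and is constant on products of two
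$P_{j+1}$-cells. Therefore
\begin{align*}
[T_N;f]&\ge[T_{N_0};f]-C_1t(N_0)=[T_{N_0};f^{(j+1)}]-C_1t(N_0)\\
&\ge[T_{N_0};f^{(j)}]-\varepsilon\delta_0/32.
\end{align*}
On at least a fraction $\varepsilon$ of the $P$-cells, the mean of $\sum f_l$ is at
least $\gamma_k+\varepsilon$. On these cells (4) applies to the constant value of
$f^{(j)}$, and the other cells contribute non-negative amounts. So
$[T_{N_0};f^{(j)}]\ge\varepsilon\delta_0/16$ and $[T_N;f]\ge\varepsilon\delta_0/32$.

The integrand in (6) is non-negative, so we may discard all pairs that do not lie
in a common $P$-cell. Thus (6) holds with $\delta_1$ equal to
$\varepsilon\delta_0/32$ divided by the number of $P_J$-cells.

\section{The proofs of (2) and (3)}

Restrict $A$ and $A'$ to the rows and columns in $V$. The bounds in (5) remain
valid.

The number of ordered orthogonal pairs in $V$ is
$\operatorname{tr}A^2\le\|A\||V|\le CD|V|$. Fix $\rho>0$ and suitable $M,\eta$. The
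entries of $A'$ are bounded by a constant times $H^{-2\beta}$, so its Frobenius
norm is at most a constant times $D$. Hence the number of its eigenvalues of
modulus above $\rho D$ is at most some $C_\rho$ independent of $H$. By (5) and
Weyl's inequalities, at most $C_\rho$ eigenvalues of $A$ have modulus above
$2\rho D$. So for $j\ge3$
$$\operatorname{tr}A^j\le C_\rho(CD)^j+(2\rho D)^{j-2}\,CD|V|.$$
This trace bounds the number of cycles of length $j$. Since $D=o(|V|)$ and $\rho$
is arbitrary, (2) follows.

For (3), take $Q$ and $\delta_1$ from (6). Choose $\rho>0$ such that
$\delta_1|V|\ge4\rho H^m$ for large $H$. Then fix a common multiple $M$ of $2Q$ and
$M_1$, and a positive $\eta\le\min(\eta_0,\eta_1)$.

Suppose that $X_1,\dots,X_k$ together contain at least
$(\gamma_k+3\varepsilon)|V|$ vectors. By passing to subsets we may assume that they
are disjoint. For $x\in W$ and $y\in K$ there is exactly one $u\in O^n=\Z^m$ with
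$$u\equiv x\pmod M,\qquad Hy\in u+[0,M)^m.$$
Put $f_l(x,y)=1$ if $u\in X_l$, and $f_l(x,y)=0$ otherwise. The cubes that meet the
boundary of $HK$ account for only $o(|V|)$ vectors, and the kernel of $B_\eta$ is
uniformly continuous on bounded sets. So, uniformly in the sets $X_l$, the mean of
$\sum f_l$ is at least $\gamma_k+3\varepsilon-o(1)$, and the left side of (6) equals
$$\frac{H^{2\beta}}{|V|^2}\sum_l\sum_{x,y\in X_l}A'_{xy}+o(1).$$
For large $H$ the double sum is therefore at least
$$\tfrac12\delta_1H^{-2\beta}|V|^2\ge2\rho D|V|.$$
By (5), replacing $A'$ with $A$ changes it by at most
$\rho D\sum|X_l|\le\rho D|V|$. Hence some $X_l$ contains at least $(\rho/k)D|V|$
ordered orthogonal pairs. This is (3) with $\delta=\rho/k$.

\end{document}
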